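# Complete asymptotics and the optimal rate in the Boyd–Lawton limit formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand $m(P(x,x^n))-m(P)$ to all orders for every nonzero complex Laurent polynomial $P(x,y)$. This removes the nondegeneracy hypothesis from a theorem of Condon. The expansion contains fractional powers of $n$ and finitely many transition terms. We show that an expansion with quasiperiodic coefficients does not exist in general. In any number of variables, we improve the exponent in the Boyd–Lawton error term for $k$-term polynomials from $1/(k-1)$ to the optimal value $1$.

## 1. Results

### 1.1 What was known

Let $m$ be the logarithmic Mahler measure, $\mathbb T$ the unit circle, and
$$\Delta_n=\Delta_n(P)=m(P(x,x^n))-m(P(x,y)).$$
A sequence is *quasiperiodic* if it is the restriction to $\mathbb N$ of a finite sum of continuous periodic functions.

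Boyd [B] proved that $\Delta_n=O(n^{-1-\delta})$ for some $\delta=\delta(P)>0$, and found the leading term for $1+x+y$. Condon [C] proved that *if $P$ and $\partial P/\partial y$ have no common zero in $\mathbb T\times\mathbb C$*, then $\Delta_n$ has an asymptotic expansion in $n^{-2},n^{-3},\dots$ with explicit quasiperiodic coefficients.

For the remaining polynomials, Condon raised the possibility of expansions in powers of $n^{-1/M}$. He doubted that they exist, because computations for $1+x+x^{-1}+y+y^{-1}$ suggested a term of order $n^{-3/2}$ and no further terms. Brunault, Guilloux, Mehrabdollahei and Pengo [BGMP, §1] record the full description of $\Delta_n$ as open.

Now let $P$ have $d$ variables and $k\ge2$ terms, and let $D$ be the Euclidean diameter of its set of exponents. For an integer matrix $A$ with $d$ columns, let $P_A$ be obtained by replacing each monomial $z^a$ by $z^{Aa}$. Suppose $\Lambda=\ker A\cap\mathbb Z^d$ has rank $r\geq1$, and let $\rho$ be the Euclidean length of a shortest nonzero vector of $\Lambda$.

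Lawton [L] proved for row matrices that $m(P_A)\to m(P)$ as $\rho\to\infty$. Habegger [H] and Dimitrov–Habegger [DH] gave rates. The best general bound I know is [BGMP, Theorem 4.1]: for large $\rho$,
$$|m(P_A)-m(P)|\ll_{d,k}(\log\rho)^d\,(D/\rho)^{1/(k-1)}.$$

### 1.2 The expansion for an arbitrary polynomial

Monomial factors and factors in $\mathbb C[x]$ do not affect $\Delta_n$. We therefore assume, without loss of generality, that $P\in\mathbb C[x,y]$ is divisible neither by $y$ nor by a nonconstant polynomial in $x$. Throughout, $n$ is large.

For a zero $p=(\alpha,\beta)\in\mathbb T^2$ of $P$, put
$$F_p(t,s)=P(\alpha e^{it},\beta e^{is}),\qquad \theta_p(n)=\arg(\beta\alpha^{-n})\in(-\pi,\pi].$$
Let $q_p$ be the order of vanishing of $F_p(0,s)$ at $s=0$. For $\sigma=\pm1$ and small $u>0$, the $q_p$ small roots of $F_p(\sigma u,s)=0$ have the form $s=\sigma\phi(u)$, where $\phi$ is a convergent Puiseux series.

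We call these $2q_p$ pairs $b=(\sigma_b,\phi_b)$, counted with multiplicity, the *half-branches* at $p$. Let $\varepsilon_b\in\{-1,0,1\}$ be the sign of $\Im\phi_b(u)$ for small $u>0$.

Let $E$ be the set of $p$ having a half-branch with $\varepsilon_b\ne0$. Such half-branches leave $\mathbb T^2$. So the zeros in $\mathbb T^2$ in a punctured neighbourhood of any $p$ lie only on half-branches with $\varepsilon_b=0$, and are not in $E$. By compactness, $E$ is finite.

Put $\lambda_p=\min(1,\min_b\operatorname{ord}\phi_b)$. Call $p$ *vertical* if $\lambda_p<1$, that is, if the line $x=\alpha$ is tangent to the curve at $p$.

With $\zeta(s,a)$ the Hurwitz zeta function, define for $a>0$
$$Z_\nu(a)=\frac{(2\pi)^\nu\,\zeta(-\nu,a/2\pi)}{\Gamma(\nu+1)}.$$
This is entire in $\nu$. For $\nu>0$ and $0<a\le2\pi$, Hurwitz's formula gives
$$Z_\nu(a)=\tfrac1\pi\Re\big(e^{-i\pi(\nu+1)/2}\operatorname{Li}_{\nu+1}(e^{ia})\big).\tag{1}$$
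Writing $[u^\kappa]$ for the coefficient of $u^\kappa$, set
$$C_{b,\kappa}(a)=\frac{\varepsilon_b}{2}\,\Gamma(\kappa+1)\sum_{j\ge1}\frac{\Im\,[u^\kappa]\phi_b(u)^j}{j!}\,Z_{\kappa+1-j}(a).$$
The sum is finite. The index $\kappa$ runs over the positive multiples of the reciprocal of a common Puiseux denominator.

Finally, for $|\theta|\le\pi$ define the *transition term*
$$T_p(n,\theta)=\frac1{2n}\sum_s|\Im s|,$$
where $s$ runs over the $q_p$ roots near $0$ of $F_p\big((\theta+s)/n,\,s\big)=0$.

**Theorem 1.** *For every $P$ and every integer $N\ge1$,*
$$\Delta_n=\sum_{p\in E}\Big(T_p(n,\theta_p(n))+\sum_{b\text{ at }p}\ \sum_{\kappa<N}\frac{C_{b,\kappa}(2\pi+\sigma_b\theta_p(n))}{n^{1+\kappa}}\Big)+O_{P,N}(n^{-1-N}).$$

The functions $C_{b,\kappa}$ are evaluated here only on $[\pi,3\pi]$, where they are real analytic.

To state the consequences, let $\vartheta_b(n)\in(0,2\pi]$ be congruent to $\sigma_b\theta_p(n)$ modulo $2\pi$. Summing over all half-branches at points of $E$, put
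$$c_\kappa(n)=\sum_bC_{b,\kappa}(\vartheta_b(n)).$$

**Theorem 2.**

(a) *There is $C=C(P)$ such that, whenever $|\theta_p(n)|\ge Cn^{-\lambda_p/(1-\lambda_p)}$ for every vertical $p$,*
$$\Delta_n=\sum_{\kappa<N}\frac{c_\kappa(n)}{n^{1+\kappa}}+O\Big(n^{-1-N}\Big(1+\sum_{p\text{ vertical}}|\theta_p(n)|^{1+N-N/\lambda_p}\Big)\Big).$$
*If there is no vertical point, this holds for all large $n$, and the $c_\kappa$ are quasiperiodic.*

(b) *Suppose that $\alpha$ is a root of unity for every vertical point $(\alpha,\beta)$. Then for some $M$, $\Delta_n$ has a complete expansion in powers of $n^{-1/M}$ with quasiperiodic coefficients. No logarithms occur.*

(c) *If $E=\emptyset$, then $\Delta_n=O(n^{-N})$ for all $N$. Otherwise put $\mu=\min_b\operatorname{ord}\Im\phi_b$, so that $\mu\ge1/\deg_yP$. Then, with no restriction on $n\to\infty$,*
$$\Delta_n=\frac{\Gamma(1+\mu)}{2n^{1+\mu}}\sum_b\big|\Im[u^\mu]\phi_b\big|\,Z_\mu(\vartheta_b(n))+o(n^{-1-\mu}).$$
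*In particular, $\Delta_n=O(n^{-1-1/\deg_yP})$.*

Under Condon's hypothesis every $\phi_b$ is an ordinary power series, and (a) gives his expansion.

**Theorem 3.**

(a) *For $P=1+x+x^{-1}+y+y^{-1}$ there is a complete expansion in $n^{-3/2},n^{-5/2},\dots$ with coefficients of period $6$. With $a\in(0,1]$ congruent to $(n+3)/6$ modulo $1$,*
$$\Delta_n=\frac{3^{1/4}\sqrt{8\pi}\,\zeta(-\frac12,a)}{n^{3/2}}-\frac{3^{3/4}\big(4\pi^2\zeta(-\frac32,a)+\zeta(\frac12,a)\big)}{4\sqrt{2\pi}\;n^{5/2}}+O(n^{-7/2}).$$
*The second coefficient is nonzero for $n\equiv3\pmod 6$.*

(b) *For $P=1+2(x+x^{-1}+y+y^{-1})$ there is no formula $\Delta_n=\sum_\nu d_\nu(n)n^{-\nu}+o(n^{-5/2})$ with finitely many real $\nu$ and quasiperiodic $d_\nu$.*

(c) *For $P=(y-1)^q-(x-1)$ with $q\ge2$, the sequence $n^{1+1/q}\Delta_n$ has a nonzero limit.*

Thus the main term that Condon observed is correct, but it is followed by further terms. Part (b) shows that the hypothesis in Theorem 2(b) cannot be dropped. Part (c) shows that the exponent $1+1/\deg_yP$ is sharp.

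### 1.3 The optimal rate in any dimension

**Theorem 4.** *Use the notation of §1.1.*

(a) *There is an absolute constant $C$ such that, if $\rho\ge16rD$, then*
$$-Ckr^2\frac D\rho\le m(P_A)-m(P)\le r^2\frac D\rho.$$

(b) *For each $P$ there is $\delta>0$ such that $m(P_A)-m(P)=O_P(\rho^{-1-\delta})$ as $\rho\to\infty$.*

(c) *No bound $o(1/\rho)$ holds uniformly in the coefficients, even for linear polynomials in two variables. In (b), $\delta$ cannot be chosen independently of $P$.*

## 2. Localization

Put $\ell(z)=\log|1-z|-\log^+|z|$, so that $\ell(z)=\ell(1/z)$. Put also
$$L(w)=\ell(e^{iw})=\log|2\sin(w/2)|-\tfrac12|\Im w|.$$
Let $y_j(t)$ be the roots of $P(e^{it},y)$. As in [B, C], Jensen's formula gives
$$\Delta_n=\frac1{2\pi}\int_0^{2\pi}\sum_j\ell\big(y_j(t)e^{-int}\big)\,dt.\tag{2}$$

Choose a finite nonempty set $X\subset\mathbb T$ containing the first coordinates of the points of $E$. Include also the zeros on $\mathbb T$ of the two extreme coefficients of $P$ in $y$, and of the discriminant of its squarefree part.

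Fix a small $\delta>0$ and an even $\chi\in C_c^\infty(-\delta,\delta)$ equal to $1$ on $[-\delta/2,\delta/2]$. Split (2) using the translates of $\chi$ centred at the points of $X$ and the complementary cutoff $\chi_0$.

Below we integrate the series $\log|1-z|=-\Re\sum z^m/m$ termwise for $|z|\le1$. This is justified by replacing $z$ with $cz$, letting $c\uparrow1$, and using $|1-cz|\ge|1-z|/2$ for dominated convergence.

*Away from $X$.* On each arc of $\mathbb T\setminus X$, each root is $e^{\psi(t)}$ with $\psi$ analytic. Either $\Re\psi\equiv0$ or $\Re\psi$ has no zero. Suppose $\Re\psi\le0$. Repeated integration by parts, dividing each time by $m(\psi'-in)$, gives
$$\int\chi_0\,e^{m(\psi-int)}\,dt=O((mn)^{-K})$$
for every $K$. So this root contributes $O(n^{-K})$. If $\Re\psi\ge0$, use $\ell(z)=\ell(1/z)$.

*Near $\alpha\in X$.* Write $x=\alpha e^{it}$ and group the roots by their limits in $\mathbb C\cup\{\infty\}$ as $t\to0$. For the roots with limit in the open unit disc, the power sums $\sum y_j^m$ are holomorphic on a fixed disc about $t=0$. They are bounded there uniformly in $m$. By Cauchy's estimates and integration by parts, these roots contribute $O(n^{-K})$. Roots with limit outside the closed unit disc are treated in the same way, using $1/y_j$.

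The remaining roots belong to zeros $p=(\alpha,\beta)\in\mathbb T^2$. By Puiseux's theorem, $F_p$ is a unit times a product, possibly with repetitions, of factors
$$\prod_{\tau^q=t}(s-f(\tau)),\qquad f\text{ holomorphic},\quad f(0)=0.$$
Each factor contributes
$$I=\frac1{2\pi}\int_{\mathbb R}\chi(t)G(t)\,dt,\qquad G(t)=\sum_{\tau^q=t}L(W(\tau)-\theta),\qquad W(\tau)=n\tau^q-f(\tau),\tag{3}$$
where $\theta=\theta_p(n)$. Its $2q$ half-branches correspond to the rays on which $\tau^q$ is real.

## 3. Proof of Theorem 1

Fix one factor as in (3), and write $\lambda=\lambda_p$. We take $\delta$ so small that $f$ is holomorphic for $|\tau|^q\le8\delta$ and each $\Im\phi_b$ has constant sign on $(0,8\delta]$. Each $\phi_b$ extends holomorphically to $\{|t|<8\delta,\ \Re t>0\}$, where it is $O(|t|^\lambda)$. All estimates are uniform for $|\theta|\le\pi$.

### 3.1 Solving $W=w$

For a half-branch $b$ with series $\phi$, write
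$$g_\nu(w)=\frac{w^\nu}{\Gamma(\nu+1)},\qquad a_{j\kappa}=\frac{\Gamma(\kappa+1)}{j!}[u^\kappa]\phi^j.$$

**Lemma 5.** *There is $c>0$ with the following property. Let $|\arg w|\le1/10$ and $u=w/n$. Suppose that $0<|u|\le4\delta$ and $\xi:=|u|^{\lambda-1}/n\le c$. Then $nt-\phi(t)=w$ has a unique solution $t_b(w)$ with $|t-u|<|u|/2$. It is holomorphic in $w$, and*
$$t_b(w)=\frac wn+\sum_{\kappa<N}\sum_j\frac{a_{j\kappa}\,g_{\kappa+1-j}(w)}{n^{1+\kappa}}+O\Big(\frac{|w|^N+|w|^{1+N-N/\lambda}}{n^{1+N}}\Big).\tag{4}$$
*For real $w$, the sign of $\Im t_b(w)$ is $\varepsilon_b$. For $\pi\le w\le3\pi$,*
$$\Psi_b(w):=\int_0^{t_b(w)}t\,(n-\phi'(t))\,dt=\frac{w^2}{2n}+\sum_{\kappa<N}\sum_j\frac{a_{j\kappa}\,g_{\kappa+2-j}(w)}{n^{1+\kappa}}+O(n^{-1-N}).\tag{5}$$

*Proof.* On $|t-u|\le|u|/2$ we have $\phi/n=O(\xi|u|)$ and $\phi'/n=O(\xi)$. For small $c$, Lagrange's theorem [WW, §7.32] gives a unique root. It also gives, for holomorphic $g$ and with $\partial=d/du$,
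$$g(t_b)=g(u)+\sum_{j\ge1}\frac{n^{-j}}{j!}\,\partial^{j-1}(g'\phi^j)(u).\tag{6}$$

Take $g(t)=t$. By Cauchy's estimate, the $j$-th term is $O(|u|(C\xi)^j)$. The terms with $j\ge N/\lambda$ therefore total
$$O(|u|\xi^{N/\lambda})=O(n^{-1-N}|w|^{1+N-N/\lambda}).$$
In each other term, discard the powers $u^\kappa$ of $\phi^j$ with $\kappa\ge N$. This costs $O(n^{-1-N}|w|^{N+1-j})$. Since $\partial^iu^\kappa=\Gamma(\kappa+1)g_{\kappa-i}(u)$, we obtain (4).

For real $w$ we have $n\Im t_b=\Im\phi(t_b)$. As $|\phi'|\le n/2$ on the disc,
$$|n\Im t_b-\Im\phi(\Re t_b)|\le\tfrac n2|\Im t_b|.$$
This proves the assertion on signs, including the case $\varepsilon_b=0$.

Finally, put $\Phi(t)=\partial^{-1}\phi(t)=\int_0^t\phi$. Integration by parts gives
$$\Psi_b=\frac{w^2}{2n}+\Phi(t_b)-\frac{\phi(t_b)^2}{2n}.$$
Apply (6) to $\Phi$ and to $\phi^2$. Using $\frac1{(j-1)!}-\frac1{j\,(j-2)!}=\frac1{j!}$, we get
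$$\Psi_b=\frac{w^2}{2n}+\sum_{j\ge1}\frac{n^{1-j}}{j!}\,\partial^{j-2}(\phi^j)(u).$$
Truncating as before proves (5). ∎

By Rouché's theorem, $W(\tau)=w$ has exactly $q$ solutions with $|\tau|^q<8\delta$ when $|w|\le4\delta n$. For $w>0$ as in the lemma, the $q$ half-branches with $\sigma_b=\sigma$ give solutions of $W(\tau)=\sigma w$ with $\tau^q=\sigma t_b(w)$. These lie in disjoint sectors, so they are all the solutions.

### 3.2 A localized Jensen formula

For $t=t_1+it_2$ and real $w$, put
$$V(t)=\frac{\chi(t_2)}2\sum_{j=0}^N(-1)^j\chi^{(2j)}(t_1)\frac{|t_2|^{2j+1}}{(2j+1)!},\qquad h(w)=\sum_{W(\tau)=w}V(\tau^q).$$
Solutions are counted with multiplicity. Note that $V=\frac12|\Im t|$ for $|t|\le\delta/2$, and that $h(w)=0$ for $|w|\ge2\delta n$. We claim that
$$I=\sum_{k\in\mathbb Z}h(\theta+2\pi k)-\frac1{2\pi}\int_{\mathbb R}h(w)\,dw+O(n^{-1-N}).\tag{7}$$

The distributional Laplacian of $V$ telescopes. It is the measure $\chi(t_1)\,dt_1$ on the real axis plus a compactly supported function $R=O(|t_2|^{2N+1})$. The function $R$ vanishes for $|t|<\delta/2$.

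The Laplacian of $L$ is $2\pi$ times the counting measure on $2\pi\mathbb Z$, minus Lebesgue measure on $\mathbb R$. Pulling back by $W-\theta$ and pushing forward by $\tau\mapsto\tau^q$, we get
$$\int V\,d(\nabla^2G)=2\pi\sum_kh(\theta+2\pi k)-\int_{\mathbb R} h.$$

Moreover $\int V\,d(\nabla^2G)=\int G\,d(\nabla^2V)$. Indeed, $V$ is the logarithmic potential of its Laplacian. So is $G$ near the support of $V$, up to a harmonic function, because $G$ is a difference of subharmonic functions. Fubini's theorem applies because the potential of $|\nabla^2V|$ is locally bounded.

It remains to estimate $\iint RG$. Cover the support of $R$ by finitely many discs on which each determination $s(t)=f(t^{1/q})$ is holomorphic with bounded derivative. On such a disc, the map $w=nt-s(t)-\theta$ is injective with Jacobian $\asymp n^2$. It satisfies $|w|\ll n$ and $|t_2|\ll(1+|\Im w|)/n$. The function $L$ is periodic, locally integrable, and exponentially small in $|\Im w|$. Hence
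$$\iint|RG|\ll n^{-2N-3}\iint_{|\Re w|\ll n}(1+|\Im w|)^{2N+1}|L(w)|\ll n^{-2N-2}.$$
This proves (7).

### 3.3 The two tails

Let $K=N+3$. For smooth $g$ decaying sufficiently at infinity, the Euler–Maclaurin formula has the form
$$\sum_{k\ge0}g(a+2\pi k)-\frac1{2\pi}\int_a^\infty g=\mathcal E_a(g):=\sum_{i<K}\gamma_i\,g^{(i)}(a)+\int_a^\infty B(w-a)g^{(K)}(w)\,dw.$$
Here the constants $\gamma_i$ and the bounded function $B$ depend only on $K$. We use the right side to define $\mathcal E_a(g)$ whenever $g^{(K)}$ is integrable. Then
$$\mathcal E_a(g_\nu)=Z_\nu(a)+\frac{g_{\nu+1}(a)}{2\pi}\qquad(\Re\nu<K-1).\tag{8}$$
This is immediate for $\Re\nu<-1$, and follows in general by analytic continuation.

Put $h_\sigma(w)=h(\sigma w)$ and $a_\sigma=2\pi+\sigma\theta\in[\pi,3\pi]$. Then (7) becomes
$$I=h(\theta)+\sum_{\sigma=\pm1}\mathcal E_{a_\sigma}(h_\sigma)-\frac1{2\pi}\int_{\theta-2\pi}^{\theta+2\pi}h+O(n^{-1-N}).\tag{9}$$
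The smoothness of $h_\sigma$ needed here follows from the next two observations, both consequences of Lemma 5.

* For $1\le w\le\delta n/4$, we have $h_\sigma(w)=\frac12\sum_{\sigma_b=\sigma}\varepsilon_b\Im t_b(w)$.
* For $w\ge\delta n/8$, the function $h_\sigma$ is smooth and $h_\sigma^{(K)}=O(n^{-K})$. Indeed, $t_b(nu)$ is holomorphic and bounded on a fixed neighbourhood of $u\in[\delta/8,3\delta]$. In $V$ we may replace $|\Im t_b|$ by $\varepsilon_b\Im t_b$.

Let
$$S_\sigma(w)=\frac12\sum_{\sigma_b=\sigma}\varepsilon_b\sum_{\kappa<N}\sum_j\Im(a_{j\kappa})\,g_{\kappa+1-j}(w)\,n^{-1-\kappa}.$$
Cauchy's estimates applied to (4) give
$$(h_\sigma-S_\sigma)^{(i)}(w)=O(n^{-1-N}w^{N-i})\qquad(\pi\le w\le\delta n/4).$$
On $[\delta n/4,\infty)$, both $|h_\sigma^{(K)}|$ and $|S_\sigma^{(K)}|$ have integral $O(n^{1-K})$. Therefore $\mathcal E_{a_\sigma}(h_\sigma-S_\sigma)=O(n^{-1-N})$. By (8) and (5),
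$$\mathcal E_{a_\sigma}(h_\sigma)=\sum_{\sigma_b=\sigma}\Big(\sum_{\kappa<N}\frac{C_{b,\kappa}(a_\sigma)}{n^{1+\kappa}}+\frac{\varepsilon_b}{4\pi}\Im\Psi_b(a_\sigma)\Big)+O(n^{-1-N}).\tag{10}$$

### 3.4 The central integral

The Lagrange series can diverge near $w=0$. Nevertheless, the integral in (9) can be evaluated exactly:
$$\int_{\theta-2\pi}^{\theta+2\pi}h=\frac12\sum_b\varepsilon_b\Im\Psi_b(a_{\sigma_b}).\tag{11}$$

To prove this, let $\Psi(\tau)=\int_0^\tau z^qW'(z)\,dz$. Label the solutions $\tau_1(w),\dots,\tau_q(w)$ of $W=w$ continuously for real $|w|\le3\pi$. They are analytic outside a finite set. Hence $\psi_i(w)=\Im\Psi(\tau_i(w))$ is $C^1$, with $\psi_i'=\Im(\tau_i^q)$. Thus $h=\frac12\sum_i|\psi_i'|$ on this interval.

Suppose $\psi_i'(w)=0$. Then both $\tau_i^q$ and $f(\tau_i)=n\tau_i^q-w$ are real. So either $\tau_i=0$, or $\tau_i$ lies on the ray of a half-branch with $\varepsilon_b=0$. Along such a ray $\tau^q$ and $W$ are real. In either case $\psi_i(w)=0$.

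It follows that $\operatorname{sgn}(\psi_i')\,\psi_i$ is differentiable everywhere, with derivative $|\psi_i'|$. This is clear where $\psi_i'\neq0$. At a zero $w_0$ of $\psi_i'$, it holds because $\psi_i(w)=o(|w-w_0|)$.

At the endpoint $w=\sigma a_\sigma$, the solution belonging to $b$ has $\operatorname{sgn}\psi_i'=\sigma\varepsilon_b$ and $\Psi(\tau_i)=\Psi_b(a_\sigma)$. This proves (11).

### 3.5 Conclusion

Insert (10) and (11) into (9). The terms involving $\Psi_b$ cancel, leaving
$$I=h(\theta)+\sum_b\sum_{\kappa<N}C_{b,\kappa}(2\pi+\sigma_b\theta)\,n^{-1-\kappa}+O(n^{-1-N}).$$
The equation $W(\tau)=\theta$ says that $t=(\theta+s)/n$, where $t=\tau^q$ and $s=f(\tau)$. So the terms $h(\theta)$, summed over the factors of $F_p$, give $T_p(n,\theta)$.

It remains to discard the points $p\notin E$. We record two facts, which are also used below.

**(i)** *If $p$ is vertical, some half-branch at $p$ has $\operatorname{ord}\Im\phi_b=\lambda_p$. In particular $p\in E$.*

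Indeed, take a factor with $f=c\tau^l+\cdots$, $c\neq0$ and $l/q=\lambda_p<1$. Two adjacent rays give leading coefficients $c$ and $-ce^{i\pi l/q}$. These are not both real.

**(ii)** *If $\theta\neq0$ and $|\theta|^{\lambda_p-1}n^{-\lambda_p}$ is sufficiently small, then*
$$T_p(n,\theta)=\frac12\sum_{\sigma_b\theta>0}\varepsilon_b\Im t_b(|\theta|).\tag{12}$$
*If $p$ is not vertical, (12) holds for all $|\theta|\le\pi$.*

For $\theta\ne0$ this follows from Lemma 5. For nonvertical $p$ and $\theta=0$, the relations $nt=s=O(|t|)$ force $s=0$, so both sides vanish.

If $p\notin E$, then all $\varepsilon_b$ vanish, and (i) and (ii) give $T_p=0$. Theorem 1 follows. ∎

## 4. Proofs of Theorems 2 and 3

**Theorem 2(a).** The hypothesis ensures that (12) holds at every $p$. Expand it by (4), and combine the result with Theorem 1 using
$$g_\nu(a)+Z_\nu(a+2\pi)=Z_\nu(a).\tag{13}$$
For the half-branches with $\sigma_b\theta_p>0$, this replaces the argument $2\pi+|\theta_p|$ by $|\theta_p|=\vartheta_b$. For the others, the argument is already $\vartheta_b$. The error is the one in (4).

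At a nonvertical point only $j\le\kappa$ occurs, so only $Z_\nu$ with $\nu\ge1$ occurs. By (1), these points contribute quasiperiodic coefficients.

**Theorem 2(b).** The nonvertical points have just been treated. At a vertical point, $\theta_p(n)$ is now periodic. For each of its finitely many values $\theta$, the small roots of $F_p((\theta+s)/n,s)$ are convergent Puiseux series in $1/n$. The imaginary part of each has constant sign for large $n$. Hence $T_p(n,\theta)$ is also a convergent Puiseux series in $1/n$. Now apply Theorem 1.

**Theorem 2(c).** The case $E=\emptyset$ is immediate. Otherwise $\mu\ge1/\deg_yP$, because each $\phi_b$ is a series in $u^{1/q}$ with $q\le\deg_yP$.

Since $\Im\phi_b^j=O(u^{\mu+(j-1)\lambda_p})$, we have $C_{b,\kappa}=0$ for $\kappa<\mu$, and
$$C_{b,\mu}=\tfrac12\Gamma(1+\mu)\,|\Im[u^\mu]\phi_b|\,Z_\mu.$$
By Theorem 1 and (13), it suffices to prove that, uniformly in $\theta$,
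$$T_p(n,\theta)=\frac{|\theta|^\mu}{2n^{1+\mu}}\sum_{\sigma_b\theta>0}|\Im[u^\mu]\phi_b|+o(n^{-1-\mu}).\tag{14}$$
For nonvertical $p$ this follows from (12) and (4). Let $p$ be vertical and put $\lambda=\lambda_p$. By (i), $\mu\le\lambda$.

If $|\theta|\ge n^{-\lambda/2}$, then (12) applies. With $u=|\theta|/n$, formula (6) gives $t_b=u+\phi_b(u)/n+O(u\xi^2)$. Here $u\xi^2\ll n^{-1-3\lambda/2}$, which proves (14).

If $|\theta|<n^{-\lambda/2}$, we use that the roots defining $T_p$ satisfy $|s|\ll((|\theta|+|s|)/n)^\lambda$. This gives first $|s|\ll n^{-\lambda}$, and then $|s|\ll n^{-\lambda-\lambda^2/2}$. So $T_p$ and the main term of (14) are both $o(n^{-1-\mu})$. ∎

**Theorem 3.** Consider $P=c+x+x^{-1}+y+y^{-1}$ with $0<c<4$. Define $\omega\in(0,\pi)$ by $2\cos\omega=2-c$, and put $S=2\sin\omega$.

At a zero in $\mathbb T^2$ with $y\ne\pm1$, the half-branches are real. There is no zero in $\mathbb T^2$ with $y=1$. At each of the two points $(e^{\pm i\omega},-1)$, two half-branches are real and the other two are $\phi=\pm ig(u)$, where
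$$2\cosh g=c+2\cos(\omega-u),\qquad g=(Su)^{1/2}(1+b_1u+b_2u^2+\cdots).$$
All four nonreal half-branches have $\vartheta\equiv\pi+n\omega \pmod{2\pi}$. Only odd $j$ contributes, and hence only $\kappa\in\frac12+\mathbb Z$. The first two coefficients are
$$c_{1/2}=\sqrt{\pi S}\,Z_{1/2}(\vartheta),\qquad c_{3/2}=\sqrt{\pi S}\Big(\frac{3b_1}2Z_{3/2}(\vartheta)-\frac S4Z_{-1/2}(\vartheta)\Big).\tag{15}$$

(a) For $c=1$ we have $\omega=\pi/3$ and $S=\sqrt3$. From $g^2+g^4/12+\cdots=\sqrt3u-u^2/2+\cdots$ we get $b_1=-\sqrt3/8$.

If $n\not\equiv3\pmod 6$, then $\theta_p$ is bounded away from $0$, and Theorem 2(a) applies. If $n\equiv3\pmod6$, then $\theta_p=0$. The real equation $2\cos s=1+2\cos(\pm\omega+s/n)$ has two small roots. One is $0$, so the other is real. Thus $T_p=0$, and Theorem 1 gives the same expansion.

Substitution in (15) gives the stated formula. For $a=1$, both $\zeta(-\frac32)$ and $\zeta(\frac12)$ are negative, so the second coefficient is nonzero.

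(b) Take $c=\frac12$. Then $2\cos\omega=\frac32$ is not an algebraic integer, so $\omega/\pi$ is irrational. Thus $\vartheta(n)$ never equals $2\pi$ and is dense in $(0,2\pi)$. As $a\downarrow0$, $Z_{-1/2}(a)$ tends to infinity while $Z_{3/2}(a)$ stays bounded. So $c_{3/2}(n)$ is unbounded.

Suppose the formula existed. We may assume all $\nu\le5/2$, and we set missing coefficients equal to zero. We use the recurrence argument of Condon's uniqueness proof. By simultaneous Dirichlet approximation, there are integers $m_i\to\infty$ with $e^{im_i\omega}\to1$ and $d_\nu(n+m_i)\to d_\nu(n)$ for all $\nu$ and $n$. Then also $c_\kappa(n+m_i)\to c_\kappa(n)$.

Since $d_{5/2}$ is bounded, there is a least $\nu\le5/2$ with $d_\nu\not\equiv c_{\nu-1}$. Fix an $n$ at which they differ. Along $n+m_i$ the phases $\theta_p$ stay away from $0$, so Theorem 2(a) with $N=2$ holds with error $O(m_i^{-3})$. Subtract the two formulas, multiply by $(n+m_i)^\nu$, and let $i\to\infty$. This gives $d_\nu(n)=c_{\nu-1}(n)$, a contradiction.

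(c) For $(y-1)^q-(x-1)$, the half-branches away from $(1,1)$ are ordinary power series. At $(1,1)$ we have $\lambda_p=1/q$ and $\vartheta_b=2\pi$. So $\mu=1/q$ by (i). Since $Z_{1/q}(2\pi)<0$ by (1), the claim follows from Theorem 2(c). ∎

## 5. Proof of Theorem 4(a)

We now write tori additively and regard $P$ as a function on $(\mathbb R/2\pi\mathbb Z)^d$. For a torus $H$, let $\mathbf P_H$ be its Haar probability measure, and $\int_H$ the corresponding integral.

We use the Turán–Nazarov inequality [N]. It gives an absolute constant $A_0\ge1$ such that
$$\sup_I|p|\le(A_0|I|/|U|)^{k-1}\sup_U|p|$$
whenever $p(t)=\sum_{j=1}^kc_je^{i\lambda_jt}$ has real frequencies, $I$ is an interval, and $U\subset I$ has positive measure. The next lemma combines it with the Calderón–Zygmund stopping argument.

**Lemma 6.** *Let $p_1,\dots,p_4$ be nonzero combinations of at most $k$ characters each on a connected torus $H$. Put $R=p_1p_2/(p_3p_4)$. If $\beta=\mathbf P_H(|R|>1)<1/4$, then*
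$$\mathbf P_H(\log|R|>y)\le C\beta e^{-y/2k}\qquad(y\ge0).\tag{16}$$
*Consequently, for any such quotient $R$ with $J=\int_H\min(1,\log^+|R|)<1/4$,*
$$\int_H\log^+|R|\le C'kJ.\tag{17}$$
*The constants are absolute.*

*Proof.* Restrict to a generic orbit of an ergodic linear flow on $H$. The $p_i$ become nonzero exponential sums on $\mathbb R$. Let $B$ be the set of times at which $|R|>1$. By Birkhoff's theorem, $B$ has density less than $1/4$ in $I_0=[0,T]$ for large $T$.

Take the maximal dyadic subintervals $I$ of $I_0$ in which $B$ has density greater than $1/4$. They cover $B\cap I_0$ up to a null set. Their total length is at most $4|B\cap I_0|$, and in each of them $B$ has density at most $1/2$.

On such an $I$, put $f_i=\log(\sup_I|p_i|/|p_i|)\ge0$. The Turán–Nazarov inequality gives $|\{f_i>y\}|\le A_0|I|e^{-y/k}$. Since $\log|R|=c_I-f_1-f_2+f_3+f_4$ for a constant $c_I$,
$$\big|\{t\in I:\ |\log|R|-c_I|>y\}\big|\le4A_0|I|e^{-y/2k}.$$
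As $\log|R|\le0$ on at least half of $I$, this forces $c_I\le2k\log(8A_0)$. Hence
$$|\{t\in I:\ \log|R|>y\}|\le32A_0^2|I|e^{-y/2k}.$$
Sum over $I$, divide by $T$, and apply Birkhoff's theorem again. This proves (16).

For (17), note that $\log^+|R|=\min(1,\log^+|R|)+\log^+|R/e|$ and $\mathbf P_H(|R/e|>1)\le J$. Apply (16) to $R/e$ and integrate over $y$. ∎

Let $H$ be the annihilator of $\Lambda$. It is connected because $\Lambda$ is primitive, and
$$m(P_A)=m_H:=\int_H\log|P|.$$
Since $\rho>D$, distinct monomials of $P$ give distinct characters of $H$. So no translate of $P$ vanishes identically on $H$.

**Raising the dimension by one.** As in dual Korkine–Zolotarev reduction [LLS], take a shortest nonzero vector $\eta$ of the dual lattice $\Lambda^*\subset\mathbb R\Lambda$. It is rational and satisfies $\langle\eta,\Lambda\rangle=\mathbb Z$, so $2\pi\eta\in H$. Minkowski's theorem for $\Lambda$ and $\Lambda^*$ gives $|\eta|\le r/\rho$. Put $w=D|\eta|\le1/16$.

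Let $H'$ be the annihilator of $\Lambda'=\Lambda\cap\eta^\perp$. If $h$ is uniform on $H$ and $s$ is uniform on an interval of length $2\pi$, then $h+s\eta$ is uniform on $H'$, as one checks on characters. We claim that
$$-Ckw\le m_H-m_{H'}\le w\log2.\tag{18}$$

Choose $Q\in\mathbb N$ with $Q\eta\in\mathbb Z^d$. For almost every $h$, the function $f_h(s)=P(h+s\eta)$ is a nonzero Laurent polynomial in $e^{is/Q}$ with at most $Qw$ nonzero roots.

*Upper bound.* For each root $a$,
$$\prod_{z^Q=1}|z-a|=|1-a^Q|\le2\max(1,|a|)^Q.$$
So Jensen's formula gives
$$\frac1Q\sum_{j=1}^Q\log|f_h(2\pi j)|\le\frac1{2\pi Q}\int_0^{2\pi Q}\log|f_h(s)|\,ds+w\log2.$$
Integrating over $h\in H$ gives the upper bound in (18).

*Lower bound.* The entire function $f_h$ has at most $Qw$ zeros in each half-open vertical strip of width $2\pi Q$. Also $f_{h+2\pi\eta}(s)=f_h(s+2\pi)$. Hence the mean over $h$ of the number of zeros in any half-open vertical strip of width $2\pi$ is at most $w$.

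For $0\le s\le\pi$, Hadamard's factorization gives
$$R_s(h):=\frac{P(h+s\eta)P(h-s\eta)}{P(h)^2}=\prod_{f_h(z)=0}\Big(1-\frac{s^2}{z^2}\Big).$$
Thus $\min(1,\log^+|R_s|)\le\sum_z\min(1,\pi^2/|z|^2)$. Summing over the strips centred at the points $2\pi j$ gives
$$\int_H\min(1,\log^+|R_s|)\le w\Big(1+2\sum_{j\ge1}\frac1{(2j-1)^2}\Big)=\Big(1+\frac{\pi^2}4\Big)w<\frac14.$$
By (17),
$$m_{H'}-m_H=\frac1{2\pi}\int_0^\pi\Big(\int_H\log|R_s|\Big)ds\le Ckw.$$
This proves (18).

The lattice $\Lambda'$ is primitive of rank $r-1$, and its nonzero vectors have length at least $\rho$. So we may repeat the step. After $r$ steps, each with $w\le rD/\rho$, we reach the full torus. Adding the inequalities (18) proves Theorem 4(a). ∎

The construction also shows the following.

**(∗)** *Haar measure on the full torus is the law of $h+v$, where $h$ is uniform on $H$, and $v$ is independent of $h$ and satisfies $|v|\le\pi d^2/\rho$.*

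## 6. Proof of Theorem 4(b) and (c)

In this section constants may depend on $P$. By additivity, we may assume that $P$ is an irreducible polynomial in $z_j=e^{ix_j}$. For monomials and binomials, $m(P_A)=m(P)$ once $\rho>D$. So assume $k\ge3$, and put $f=\log|P|$.

**Step 1: $|\hat f(v)|\ll|v|^{-1-\delta_0}$ for some $\delta_0>0$.**

By symmetry, take $v=(v',-M)$ with $M=\|v\|_\infty$. Let $y_j(x')$ be the roots of $P$ in $z_d$. Put $\tilde y=y$ if $|y|\le1$, and $\tilde y=1/\bar y$ otherwise. Expanding the logarithm in $x_d$ gives
$$\hat f(v)=-\frac1{2M(2\pi)^{d-1}}\int_{[0,2\pi]^{d-1}}\sum_j\tilde y_j(x')^M\,e^{-i\langle v',x'\rangle}\,dx'.$$

We use three standard facts about globally subanalytic sets and functions.

* They admit finite analytic cell decompositions [DM].
* The number of connected components is bounded in families [DM].
* If $g$ is defined on a bounded set and is nonzero almost everywhere, then $\operatorname{vol}\{|g|<\epsilon\}\ll\epsilon^c$ for some $c>0$. This holds because the volume tends to $0$ and is a polynomial in subanalytic functions of $\epsilon$ and their logarithms [CLR].

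It therefore suffices to treat one analytic root $y$ on one open cell, on which either $|\tilde y|<1$ everywhere or $y=e^{i\varphi}$ with $\varphi$ real.

In the first case,
$$\int|\tilde y|^M\ll\operatorname{vol}\{1-|\tilde y|<M^{-1/2}\}+e^{-\sqrt M},$$
which is bounded by a negative power of $M$.

In the second case, $\varphi$ is not affine. Otherwise $P$ would vanish on a real hyperplane in $x$, and so on its closure in the torus. That closure would be a coset $z^a=c$ with $a$ primitive. The irreducible $P$ would then be a binomial.

So in some direction the second derivative $\varphi''$ is nonzero almost everywhere on the cell. The set where $|\varphi''|<M^{-1/2}$ has volume $O(M^{-c})$. Its complement meets each line in that direction in boundedly many intervals. On each interval, van der Corput's second-derivative estimate bounds the integral by $O(M^{-1/4})$, uniformly in $v'$. This proves Step 1.

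**Step 2: for large $\rho$ and $|v|\le\epsilon\le1/\rho$,**
$$\int_H|f(h+v)+f(h-v)-2f(h)|\ll\rho^{-1}(\rho\epsilon)^{1/2k}.\tag{19}$$

We use the following quantity, familiar from the work of Hörmander and Smale, with derivatives taken in $z$:
$$\gamma=\max\Big(1,\ \max_{\alpha\ne0}|\partial^\alpha P/P|^{1/|\alpha|}\Big).$$
It is set equal to $\infty$ at zeros of $P$. By Taylor's formula, on a complex ball of radius $c/\gamma(x)$ about a point $x$ of the torus we have
$$|P/P(x)-1|\le\tfrac12\qquad\text{and}\qquad\gamma\le C\gamma(x).\tag{20}$$

On the full torus, $\{\gamma>T\}$ has measure $O(1/T)$ for $T\geq1$. Indeed, at almost every point of this set, $|\partial_iP_1/P_1|>T$ for some $i$ and some nonzero derivative $P_1$ of $P$, possibly $P$ itself. Then $z_i$ lies within $\deg P/T$ of a root of $P_1$ in that variable.

Let $T\le c_1\rho$, with $c_1$ a small constant. By (20), $\gamma(h)>T$ implies $\gamma(h+v)>T/C$ whenever $|v|\le\pi d^2/\rho$. So (∗) gives $\mathbf P_H(\gamma>T)\ll1/T$ in this range.

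For larger $T$, apply (16) to each nonzero quotient $\partial^\alpha P/((c_1\rho)^{|\alpha|}P)$. For these quotients $\beta\ll1/\rho$ by the bound just proved. Altogether,
$$\mathbf P_H(\gamma>T)\ll T^{-1}+\rho^{-1}(\rho/T)^{1/2k}\qquad(T>0).$$

Put $R(h)=P(h+v)P(h-v)/P(h)^2$. By (20) and Cauchy's estimates,
$$\min(1,|\log|R||)\ll\min(1,\epsilon^2\gamma^2).$$
The integral of the right side over $H$ is
$$\int_0^{1/\epsilon}2\epsilon^2T\,\mathbf P_H(\gamma>T)\,dT\ll\rho^{-1}(\rho\epsilon)^{1/2k}.$$
Applying (17) to $R$ and to $1/R$ proves (19).

**Step 3: smoothing.** Let $K$ be a smooth even probability density supported in the unit ball of $\mathbb R^d$, and let $K_\epsilon(x)=\epsilon^{-d}K(x/\epsilon)$. By (19),
$$\int_H(f*K_\epsilon-f)=O\big(\rho^{-1}(\rho\epsilon)^{1/2k}\big).$$
The lattice $\Lambda$ is $\rho$-separated and $\hat K$ decays rapidly. So Step 1 gives
$$\int_Hf*K_\epsilon-m(P)=\sum_{v\in\Lambda\setminus\{0\}}\hat f(v)\hat K(\epsilon v)=O\big(\rho^{-1-\delta_0}(\rho\epsilon)^{-d}\big).$$
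Choosing $\rho\epsilon=\rho^{-\delta_0/2d}$ proves (b).

**Proof of (c).** The assertion about $\delta$ follows from Theorem 3(c), since $A=(1,n)$ has $\rho\sim n$.

For the other assertion, take $P_{n,a}=x-e^{ia/n}(1+y/n)$ with $a$ real. Grouping the points $x$ with the same value $x^n=e^{is}$ gives
$$n\Delta_n(P_{n,a})=\frac1{2\pi}\int_0^{2\pi}\ell\big(e^{ia-is}(1+e^{is}/n)^n\big)\,ds.$$
As a function of $a$, $\ell(e^{ia}z)$ has first Fourier coefficient $-\tilde z/2$. So the first Fourier coefficient of $n\Delta_n(P_{n,a})$ tends to
$$-\frac1{4\pi}\int_0^{2\pi}e^{-|\cos s|}e^{i(\sin s-s)}\,ds=-\frac1{4\pi}\int_0^{2\pi}e^{-|\cos s|}\sin(\sin s)\sin s\,ds<0.$$
Hence $\sup_a|\Delta_n(P_{n,a})|\gg1/n$. ∎
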